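\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Ko}{K^{\circ}}
\newcommand{\Koo}{K^{\circ\circ}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\gdim}{\operatorname{g-dim}}
\newcommand{\wdim}{\operatorname{w-dim}}
\newcommand{\kdim}{\operatorname{k-dim}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\hgt}{\operatorname{ht}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension theory in positive characteristic]{Dimension theory for $D$-semianalytic and subanalytic sets in positive characteristic}
\author{Claude}
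\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32B20; Secondary 03C10, 12J25, 13A35}

\begin{abstract}
We prove that the weak, geometric and Krull dimensions of a $D$-semianalytic set agree over any complete non-Archimedean field of characteristic $p>0$, under a condition on the coefficient ring of the separated power series which is no restriction for Tate algebras. The equality of the first two dimensions, and an additivity theorem for projections and fibers, are proved for all existentially definable sets. Examples show that all of these statements fail if the condition is dropped.
\end{abstract}

\maketitle

\section{Introduction and Notation}

This paper concerns the dimension of analytically defined sets of rational points over a complete non-Archimedean field $K$. \c{C}elikler proved in \cite{Ce1} that, in characteristic $0$, the weak, geometric and Krull dimensions of a $D$-semianalytic set coincide (see Definitions \ref{sets} and \ref{dims}). Our main result (Theorem \ref{main}) is this equality in characteristic $p>0$, together with a partition into finitely many manifolds. The field is arbitrary, and $[K:K^p]$ may be infinite. What must be restricted is the auxiliary ring $E$ used to build the rings of separated power series $S_{m,n}(E,K)$. Our condition (Definition \ref{adm}) holds if $K$ is perfect, if the residue field of $E$ has finite degree of imperfection, or if the residue field of $K$ is separable over that of $E$. In particular it covers all sets defined by strictly convergent power series.

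Under the same condition we also treat subanalytic sets, that is, projections of $D$-semianalytic sets. Their weak and geometric dimensions agree (Theorem \ref{boundary}), and they satisfy an additivity theorem for projections and fibers (Theorem \ref{additivity}). Finally, the theorem of \cite{Ce1} turns out to be false in characteristic $p$ for general $E$. We determine exactly the fields $K$ for which it holds for every $E$, and the rings $E$ for which it holds for every $K$ (Theorem \ref{sharp}).

The closest earlier results are Theorems 6.2 and 6.6 of \cite{Ce1}, on equality of dimensions and additivity for $D$-semianalytic sets in characteristic $0$. In characteristic $p$ that paper proves that the Krull dimension dominates the other two, and gives a local stratification when $[K:K^p]<\infty$ (Lemma 6.1 and Theorem 4.7 there). The same finiteness assumption appears in the work of Lipshitz \cite{Li1} and Bartenwerfer \cite{Ba} on fibers of analytic maps. The theory in characteristic $0$ was extended to subanalytic sets in \cite{Ce2}; see also \cite{Ce3}. By the work of Cluckers and Lipshitz \cite{CL} and the theory of Hensel minimality \cite{CHR,CHRV}, it now covers all definable sets. Over algebraically closed fields of any characteristic one has the quantifier elimination of \cite{Li2} and the dimension theory of Lipshitz and Robinson \cite{LR2} and Martin \cite{Ma}. These results do not reach fields such as $\mathbb{F}_p((t))$, where the $p$-th powers form an infinite, existentially definable, nowhere dense set. Existential sets in the language of rings have been studied by Walsberg and Ye \cite{WY} over perfect large fields, and by Anscombe \cite{An} over henselian fields.

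We borrow several ideas. The commutative algebra of $S_{m,n}(E,K)$ comes from \cite{LR1}, where it is also observed that these rings need not be excellent in characteristic $p$, because they need not contain the $p$-th roots that one expects. Our counterexamples exploit the same phenomenon. The root ideals of Section 3 are modeled on the Frobenius roots of \cite{BMS}. Applying continuous functionals to the coefficients of a series is a technique used for Tate algebras in \cite{DM} and \cite{DEST}. In Case 2 of the proof of Theorem \ref{additivity} we adjoin the $p$-th root coordinates of the parameters until a projection becomes separable. This is an analytic version of the use of the Lambda closure in \cite{An}.

The paper is arranged as follows. Section 2 collects background. In Section 3 we split a series in the $p$-th powers of the variables into components which vanish at all of its rational zeros. In Section 4 this yields generic smoothness, and with it the equality of the geometric and Krull dimensions. Section 5 proves the Persistence Lemma (Lemma \ref{persist}): in a continuous family of analytic sets over any metric space, every rational point of a generic member survives in the nearby members. This lemma takes over the role that normalization has in \cite{Ce1}. The main theorems are deduced in Section 6, and Section 7 contains the counterexamples.

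From now on $K$ is a complete, non-trivially valued field of characteristic $p>0$, with valuation ring $\Ko$, maximal ideal $\Koo$ and residue field $\widetilde K$. As in \cite{LR1}, $E\subset\Ko$ is a complete quasi-Noetherian discrete valuation ring, possibly a field. By Cohen's theorem $E=k[[\varpi]]$, where $\varpi\in\Koo$ may be zero and $k$ is a subfield of $\Ko$ which maps isomorphically onto the residue field $\widetilde E\subset\widetilde K$.

\begin{defn}\label{rings}
For a zero sequence $a=(a_i)$ in $\Ko$, let $E_a$ be the completion of the localization of $E[a_0,a_1,\dots]$ at its elements of norm $1$. With $x=(x_1,\dots,x_m)$ and $\rho=(\rho_1,\dots,\rho_n)$, put
$$S_{m,n}(E,K):=\bigcup_a K\cdot E_a\langle x\rangle[[\rho]].$$
This ring carries the Gauss norm $\|\cdot\|$, and its elements are functions on the polydisc $P_{m,n}:=(\Ko)^m\times(\Koo)^n$.
\end{defn}

We usually write $S$ and $P$ for the ring and the polydisc, put $N=m+n$, and write $z=(z_1,\dots,z_N)$ for all the variables. The zero set in $P$ of an ideal $I$ is $V(I)$, and the ideal of functions vanishing on $Z$ is $\I(Z)$. All points are $K$-rational unless we say otherwise.

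\begin{defn}\label{sets}
A {\em basic set} is a set $V(I)\setminus V(g)$ with $I\subset S$ an ideal and $g\in S$.

A {\em generalized ring of fractions} $B$ over $S$ is obtained in finitely many steps, each of which adds a variable $y$ of either kind and a relation $gy=f$, where $f$ and $g$ are series in the earlier variables. These relations and the conditions $g\neq0$ define a basic set. It is the graph of an analytic map on an open set $\Dom B\subset P$, so the elements of $B$ are functions on $\Dom B$. A {\em $D$-semianalytic set} is a finite union of sets $\Dom B\cap V(I)$, where $I$ is an ideal of $B$.

A {\em subanalytic set} is a coordinate projection of a $D$-semianalytic set. Equivalently, it is a finite union of coordinate projections of basic sets.
\end{defn}

\begin{defn}\label{dims}
Let $X\subset K^N$ be nonempty. The {\em geometric dimension} $\gdim X$ is the largest $d$ for which some coordinate projection of $X$ to $K^d$ has an interior point. The {\em weak dimension} $\wdim X$ is the largest $d$ for which some such projection is somewhere dense. We write $\kdim$ for Krull dimension. The empty set and the zero ring have dimension $-1$.
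\end{defn}

\begin{defn}\label{adm}
The pair $(E,K)$ is {\em almost separable} if $\widetilde E$ has a $p$-basis which is $p$-independent in $\widetilde K$ after finitely many elements are removed. It is {\em admissible} if it is almost separable or $K$ is perfect.
\end{defn}

\begin{rem}\label{admr}
i) The pair is almost separable if $[\widetilde E:\widetilde E^p]<\infty$, or if $\widetilde K/\widetilde E$ is separable. Thus $E=\mathbb{F}_p[[t]]$, with $t\in\Koo$, is allowed for every $K$. Since $S_{m,0}(E,K)=K\langle x\rangle$ for every $E$, our results hold unconditionally for sets defined from the Tate algebras.

ii) If $K$ is perfect, then $E\subset E_\infty:=k^{1/p^\infty}[[\varpi]]\subset\Ko$, and $(E_\infty,K)$ is almost separable. Enlarging $E$ enlarges each class of sets in Definition \ref{sets}.
\end{rem}

\section{Preliminaries}

In this section we state the results that we quote and prove three lemmas which hold for every pair $(E,K)$. Give $S^l$ the maximum norm. For a submodule $M\subset S^l$, let $M^\circ$ be its closed unit ball and let $\widetilde M\subset\widetilde S^{\,l}$ be the reduction of $M^\circ$ modulo the elements of norm $<1$.

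\begin{thm}[Lipshitz and Robinson]\label{LR}
\

i) $S$ and $\widetilde S$ are Noetherian, and $\|S\|=|K|$.

ii) Every maximal ideal $\mfm$ of $S$ is the ideal of a point of the polydisc over a finite extension of $K$, and $S_\mfm$ is regular of dimension $N$.

iii) Every submodule $M\subset S^l$ is closed. Elements of $M^\circ$ whose reductions generate $\widetilde M$ generate $M^\circ$ over $S^\circ$.

iv) If $E\subset E'$, then $S_{m,n}(E',K)$ is faithfully flat over $S_{m,n}(E,K)$.
\end{thm}

See Sections 2.1 and 2.2 of \cite{LR1} for (i), Theorem 4.1.1 and Corollary 4.2.2 for (ii), Theorem 3.1.3 and Lemma 3.1.4 for (iii), and Lemma 4.2.8 for (iv). By (ii), $\kdim S/\mfp=N-\hgt\mfp$ for every prime $\mfp$. By (iii), $M_1\subsetneq M_2$ implies $\widetilde M_1\subsetneq\widetilde M_2$. It is clear from Definition \ref{rings} that separated power series remain separated when we pass to a subseries, take a Hasse derivative, or substitute a point for some of the variables. None of these operations increases the norm.

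We also need two facts on a Banach space $W$ of countable type over a complete non-trivially valued field (Section 2.7 of \cite{BGR}). First, $W$ has a finite or countable basis $(w_i)$ such that each $w\in W$ has an expansion $w=\sum_iL_i(w)w_i$ with $L_i$ linear and $|L_i(w)w_i|\leq2|w|$. Second, every bounded linear functional on a closed subspace extends to a bounded linear functional on $W$.

\begin{lem}\label{closed}
Let $J\subset S$ be an ideal and $(h_i)$ a bounded sequence in $J$. Let $h\in S$, and suppose that for every $s$ the part of $h-h_i$ of degree $<s$ in $\rho$ tends to $0$ in norm. Then $h\in J$.
\end{lem}

\begin{proof}
By Krull's intersection theorem we may replace $J$ by $J+\mfm^l$ with $\mfm$ maximal. Then $S/J$ has finite dimension over $K$, and the residue seminorm on it is a norm, by Theorem \ref{LR}. The eigenvalues of multiplication by $\rho_j$ on $S/J$ have absolute value $<1$, so the residue norm of $\rho^\beta$ tends to $0$ as $|\beta|\to\infty$. Write $h-h_i=u+\sum_{|\beta|=s}\rho^\beta u_\beta$, where $u$ is the part of degree $<s$ and $\|u_\beta\|\leq\|h-h_i\|$. Taking first $s$ and then $i$ large shows that the residue norm of $h$ is $0$.
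\end{proof}

\begin{lem}\label{hensel}
Let $f=(f_1,\dots,f_r)\in S^r$ vanish at $b\in P$. Suppose that $z=(z',z'')$, where $z''$ consists of $r$ variables, and that $\det(\partial f/\partial z'')(b)\neq0$. For every neighborhood $\Omega$ of $b$ there is an $\varepsilon>0$ with the following property. If $f^*\in S^r$, $\|f^*-f\|<\varepsilon$ and $|c'-b'|<\varepsilon$, then $f^*$ has a zero $(c',c'')\in\Omega$.
\end{lem}

\begin{proof}
Assume $\|f\|\leq1$, let $\delta$ be the absolute value of the determinant, and take $\varepsilon<\delta^2$. The series $F(w)=f^*(c',b''+w)$ has coefficients in $\Ko$, we have $|F(0)|<\varepsilon$, and its Jacobian determinant at $0$ has absolute value $\delta$. Hensel's lemma gives a zero with $|w|<\varepsilon/\delta$.
\end{proof}

Let $y=(y_1,\dots,y_l)$ be a list of some of the variables, in any order. We write $S'_y$ for the subring of series in which all exponents of the $y_j$ are divisible by $p$, and we put $S':=S'_z$. The monomials in $y$ with exponents $<p$ form an orthonormal basis of $S$ over $S'_y$. Substituting $z_i^p$ for $z_i$ is an isometric isomorphism from $S$ onto $S'$.

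\begin{lem}\label{pbasis}
Let $\mfp$ be a prime of $S$ and put $\mfp'=\mfp\cap S'_y$. There are a set $A\subset\{1,\dots,l\}$, an element $s\in S'_y\setminus\mfp'$, and elements
$$f_j=sy_j-Q_j\in\mfp\quad(j\in A),\qquad Q_j\in S'_y[\,y_i: i<j,\ i\notin A\,],$$
such that $\mfp'$ and the $f_j$ generate $\mfp S_\mfp$. In particular $(\partial f_j/\partial y_i)_{i,j\in A}$ is $s$ times the identity matrix.
\end{lem}

\begin{proof}
Let $F'\subset F$ be the fraction fields of $S'_y/\mfp'$ and $S/\mfp$. Then $F=F'(\bar y_1,\dots,\bar y_l)$ and $\bar y_j^{\,p}\in F'$. Let $A$ be the set of $j$ with $\bar y_j\in F'(\bar y_1,\dots,\bar y_{j-1})$. For such $j$, write $\bar y_j$ as a polynomial over $F'$ in the $\bar y_i$ with $i<j$ and $i\notin A$. Clearing denominators gives the $f_j$.

We have $[F:F']=p^{l-|A|}$. The $F'$-algebra $(S\otimes_{S'_y}F')/(f_j:j\in A)$ maps onto $F$. It is spanned by the $p^{l-|A|}$ monomials with exponents $<p$ in the $y_i$, $i\notin A$. Hence it equals $F$, which proves the lemma.
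\end{proof}

\section{Root Ideals}

In this section we assume that $(E,K)$ is almost separable. If $t\notin K^p$, an equation $f^p+tg^p=0$ has the same rational solutions as $f=g=0$. We extend this observation to all elements of $S'$. The point is to keep the new equations inside $S$.

Choose a $p$-basis $\Gamma\cup\Gamma_0$ of $k$ such that $\Gamma_0$ is finite and the residues of $\Gamma$ are $p$-independent in $\widetilde K$. Let $\M$ be the set of monomials in $\Gamma$ with exponents $<p$. It is orthonormal over $K^p$. Let $K_1$ be the closure of the field $K^p(\Gamma)$. Each $w\in K_1$ has a unique expansion $w=\sum_{\gamma\in\M}\gamma c_\gamma^p$ with $c_\gamma\in K$ and $c_\gamma\to0$, and $|w|=\max|c_\gamma|^p$. Put $\kappa(w):=c_1$. The map $\kappa:K_1\to K$ is additive, and
\begin{equation}\label{kappa}
\kappa(c^pw)=c\,\kappa(w),\qquad|\kappa(w)|^p\leq|w|,\qquad w=\sum_{\gamma\in\M}\gamma\,\kappa(w/\gamma)^p.
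\end{equation}

\begin{defn}
Let $h=\sum_\nu h_\nu z^{p\nu}\in S'$. Let $W\subset K$ be a closed $K_1$-subspace of countable type containing all the $h_\nu$, and let $L:W\to K_1$ be bounded and $K_1$-linear. Put
$$h^L:=\sum_\nu\kappa(L(h_\nu))\,z^\nu.$$
\end{defn}

We allow $W$ to vary because there may be no nonzero bounded functional on all of $K$; see \cite{DM}.

\begin{lem}\label{inS}
Each $h^L$ belongs to $S$.
\end{lem}

\begin{proof}
Multiplying $h$ or $L$ by $c^p$ multiplies $h^L$ by $c$. We may therefore assume that $h\in E_a\langle x\rangle[[\rho]]$, where the zero sequence $a$ includes $\varpi$ and the elements of $\Gamma_0$. Let $(e_j)$ list the monomials in the $a_i$ with exponents $<p$. This is again a zero sequence.

The finite sums of elements $b^p\gamma e_j$, with $b\in E_a$ and $\gamma\in\M$, are dense in $E_a$. Indeed, they include all of $k[a_0,a_1,\dots]$, and they include its localization because $f/g=fg^{p-1}(1/g)^p$. Extend $L$ to the closed span of $W$ and the $e_j$, which thus contains $E_a$. Then scale $L$ so that $|L(w)|\leq|w|$. We have
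$$\kappa(L(b^p\gamma e_j))=b\,d_{j\gamma},\qquad\text{where }d_{j\gamma}:=\kappa(\gamma L(e_j)).$$
Here $|d_{j\gamma}|^p\leq|e_j|$. For fixed $j$ the $d_{j\gamma}$ are, up to order and factors of norm $1$, the coefficients $c_\gamma$ of $L(e_j)$. So for each $\varepsilon>0$ only finitely many pairs $(j,\gamma)$ have $|d_{j\gamma}|>\varepsilon$.

Let $a^*$ be a zero sequence listing the $a_i$ and the nonzero $d_{j\gamma}$. By continuity $\kappa(L(E_a))\subset E_{a^*}$. Since $|\kappa(L(h_\nu))|^p\leq|h_\nu|$, we get $h^L\in E_{a^*}\langle x\rangle[[\rho]]$.
\end{proof}

The {\em root ideal} $\mfr(h)$ is the ideal of $S$ generated by all the $h^L$. For an ideal $J$ we write $J^{[p]}$ for the ideal generated by the $p$-th powers of its elements.

\begin{lem}\label{root}
Let $h\in S'$.

i) The elements of $\mfr(h)$ vanish on $V(h)$.

ii) If $h_i\to h$ in $S'$, then every element of $\mfr(h)$ is a limit of elements $g_i\in\mfr(h_i)$.

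iii) $h\in\mfr(h)^{[p]}$.
\end{lem}

\begin{proof}
For $b\in P$ we have $h(b)\in W$ and $h^L(b)=\kappa(L(h(b)))$, which gives (i).

For (ii) it suffices to treat a generator $h^L$. Extend $L$ to the closed span of $W$ and the coefficients of all the $h_i$. Then $\|h_i^L-h^L\|^p\leq\|L\|\,\|h_i-h\|$.

For (iii) let $W$ be the closed span of the $h_\nu$, with a basis $(w_i)$ and functionals $L_i$ as in Section 2. Put $L_{i\gamma}=\gamma^{-1}L_i$. By \eqref{kappa},
$$h_\nu=\sum_{i,\gamma}w_i\gamma\,\kappa(L_{i\gamma}(h_\nu))^p,$$
where the terms tend to $0$ and are bounded by $2|h_\nu|$. Enumerate the countably many nonzero series $w_i\gamma\,(h^{L_{i\gamma}})^p$. Their partial sums lie in $\mfr(h)^{[p]}$. The coefficient of $z^{p\nu}$ in these sums converges to $h_\nu$ and stays bounded by $2|h_\nu|$. As the $h_\nu$ of bounded degree in $\rho$ tend to $0$, Lemma \ref{closed} applies.
\end{proof}

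\section{Manifolds and Krull Dimension}

In this section we partition basic sets into manifolds. A {\em manifold} of dimension $d$ is a subset of $K^N$ which, near each of its points, is the graph of an analytic map of $d$ of the coordinates. Tangent spaces, the implicit function theorem and the openness of submersions are available in every characteristic.

\begin{defn}
An ideal $J\subset S$ is {\em separable} if $J\cap S'\subset J^{[p]}$.
\end{defn}

The next lemma needs no assumption on $(E,K)$.

\begin{lem}\label{jacobian}
Let $J$ be separable and let $\mfp$ be a minimal prime divisor of $J$, of height $r$. Apply Lemma \ref{pbasis} to $\mfp$ with $y=z$. Then $|A|=r$, and the following hold.

i) There are $r$ elements of $J$ with an $r\times r$ Jacobian minor outside $\mfp$.

ii) There is an $s_1\notin\mfp$ such that $V(\mfp)\setminus V(s_1)$ is locally the graph of an analytic map of the $N-r$ variables $z_i$, $i\notin A$.
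\end{lem}

\begin{proof}
If $f^p\in J$, then $f^p\in J^{[p]}$. The Frobenius map of the regular ring $S$ is faithfully flat \cite{Ku}, so $f\in J$. Thus $J$ is radical, and there is a $u\notin\mfp$ with $u\mfp\subset J$.

For $h\in\mfp\cap S'$ we have $u^ph\in J\cap S'\subset\mfp^2$. By Lemma \ref{pbasis} and Nakayama's lemma, the $f_j$ generate $\mfp S_\mfp$. Differentiating with respect to the $z_j$, $j\in A$, shows that they are linearly independent modulo $\mfp^2S_\mfp$. As $S_\mfp$ is regular, $|A|=r$.

The elements $uf_j\in J$ have a minor congruent to $(us)^r$ modulo $\mfp$, which gives (i). For (ii), choose a multiple $s_1\notin\mfp$ of $s$ with $s_1\mfp\subset(f_j:j\in A)$ and apply the implicit function theorem.
\end{proof}

\begin{lem}\label{generic}
Let $\mfp$ be a prime of $S$ with $\mfp=\I(V(\mfp))$. If $(E,K)$ is almost separable, then $\mfp$ is separable. If $(E,K)$ is admissible, then $V(\mfp)\setminus V(s)$ is a manifold of dimension $\kdim S/\mfp$ for some $s\notin\mfp$.
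\end{lem}

\begin{proof}
The first claim follows from parts (i) and (iii) of Lemma \ref{root}. In view of Lemma \ref{jacobian}, it remains to prove the second claim for perfect $K$.

For $0\leq i\leq\infty$ put $S_i=S_{m,n}(k^{1/p^i}[[\varpi]],K)$. We may always include $\varpi$ in the zero sequences of Definition \ref{rings}, and $p$-th powers and $p$-th roots of zero sequences are zero sequences. Hence, for finite $i$, the ring $S_i'$ is exactly the set of $p$-th powers of elements of $S_{i+1}$.

Let $\mfp_i=\{f\in S_i:f^{p^i}\in\mfp\}$. This is a prime with the same zeros as $\mfp$, and $\kdim S_i/\mfp_i=\kdim S/\mfp$ by integrality. Since $S_\infty$ is Noetherian, $\mfp_{i+1}\subset\mfp_iS_\infty$ for some $i$. Any $h\in\mfp_i\cap S_i'$ is the $p$-th power of an element of $\mfp_{i+1}$. So
$$h\in\mfp_i^{[p]}S_\infty\cap S_i=\mfp_i^{[p]}$$
by faithful flatness, and $\mfp_i$ is separable. Lemma \ref{jacobian} gives an $s_1\in S_i\setminus\mfp_i$, and we take $s=s_1^{p^i}$.
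\end{proof}

\begin{thm}\label{strat}
Assume that $(E,K)$ is admissible, and let $Z\subset P$ be a nonempty basic set. Then $Z$ is a finite disjoint union of nonempty basic sets which are manifolds. The largest of their dimensions equals both $\gdim Z$ and $\kdim S/\I(Z)$.
\end{thm}

\begin{proof}
Put $J=\I(Z)$, so that $Z=V(J)\setminus V(g)$ for some $g$. Let $\mfp$ be a minimal prime divisor of $J$ with $\kdim S/\mfp=\kdim S/J$, and choose $u\notin\mfp$ with $u\mfp\subset J$. If $f$ vanishes on $V(\mfp)$, then $uf$ vanishes on $Z$, so $f\in\mfp$. Thus Lemma \ref{generic} applies to $\mfp$ and gives an $s\notin\mfp$. The set
$$Z\setminus V(us)=V(\mfp)\setminus V(gus)$$
is a manifold of dimension $\kdim S/J$. It is nonempty because $us\notin J$. The remaining set $Z\cap V(us)$ has a strictly larger ideal, so Noetherian induction gives the partition.

A nonempty manifold of dimension $d$ has geometric dimension at least $d$. It therefore remains to show that $\gdim V(J)\leq\kdim S/J$, and this holds for every ideal $J$. Suppose that the projection of $V(J)$ to $z_1,\dots,z_d$ contains a product of discs, with $d\geq1$. Choose $c$ in the first disc so that $z_1-c$ lies in no minimal prime divisor of $J$. By induction on $d$ we have $\kdim S/(J,z_1-c)\geq d-1$, and hence $\kdim S/J\geq d$.
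\end{proof}

\section{Families of Ideals}

In this section we study how rational zeros vary with parameters. The parameters range over an arbitrary nonempty metric space $T$. Families are only required to be semicontinuous, because root ideals do not depend analytically on parameters.

\begin{defn}
A family $(M_\tau)_{\tau\in T}$ of submodules of $S^l$ is {\em semicontinuous} if, for all $\sigma\in T$ and $v\in M_\sigma$, the distance from $v$ to $M_\tau$ tends to $0$ as $\tau\to\sigma$. Equivalently, $v$ has an {\em extension}: a choice of $v_\tau\in M_\tau$ with $v_\sigma=v$ and $v_\tau\to v$ as $\tau\to\sigma$.
\end{defn}

It is enough to check this condition on generators of $M_\sigma$, and along sequences.

\begin{lem}\label{flat}
Let $(M_\tau)$ be semicontinuous.

i) $\widetilde M_\sigma\subset\widetilde M_\tau$ for all $\tau$ near $\sigma$. Every nonempty open subset of $T$ contains a nonempty open set on which $\widetilde M_\tau$ is constant.

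ii) Suppose that $\widetilde M_\tau$ is constant. Let $q_j\in M_\sigma^\circ$ be finitely many elements whose reductions generate $\widetilde M_\sigma$, and let $q_{j,\tau}$ be extensions of them. For $\tau$ near $\sigma$, each $v\in M_\tau$ has the form $\sum c_jq_{j,\tau}$ with $\|c_j\|\leq\|v\|$.
\end{lem}

\begin{proof}
Choose $q_j$ and $q_{j,\tau}$ as in (ii). For $\tau$ near $\sigma$ they have the same reductions. This gives the inclusion in (i), and it gives (ii) by Theorem \ref{LR}. For the rest of (i), use that $\widetilde S$ is Noetherian to choose $\sigma$ in the given open set with $\widetilde M_\sigma$ maximal.
\end{proof}

\begin{lem}\label{intersect}
If $(J_\tau)$ is a semicontinuous family of ideals of $S$, then $(J_\tau\cap S')$ is a semicontinuous family of ideals of $S'$ on some nonempty open subset of $T$.
\end{lem}

\begin{proof}
Let $\theta:S\to S/S'$ be the quotient map. Its target is a finite free module over $S'\cong S$, and the $S'$-submodules $\theta(J_\tau)$ form a semicontinuous family. Pass to a nonempty open set on which their reduction is constant, and let $\sigma$ lie in this set. In Lemma \ref{flat}(ii) we may take $q_{j,\tau}=\theta(g_{j,\tau})$, where the $g_{j,\tau}\in J_\tau$ are extensions of elements of $J_\sigma$.

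Let $h\in J_\sigma\cap S'$, with extension $h_\tau\in J_\tau$. Then $\theta(h_\tau)\to0$, so $\theta(h_\tau)=\sum c_{j,\tau}\theta(g_{j,\tau})$ with $c_{j,\tau}\in S'$ tending to $0$. The elements $h_\tau-\sum c_{j,\tau}g_{j,\tau}$ lie in $J_\tau\cap S'$ and tend to $h$.
\end{proof}

\begin{defn}
Let $(J_\tau)$ be a family of ideals. A manifold $Y\subset V(J_\sigma)$ of dimension $d$ is {\em persistent} if the following holds for every open set $\Omega$ meeting $Y$. There are a coordinate projection $\pi:K^N\to K^d$ and a ball $\Delta\subset K^d$ such that $\Delta\subset\pi(V(J_\tau)\cap\Omega)$ for all $\tau$ near $\sigma$.
\end{defn}

In particular $V(J_\tau)$ then meets $\Omega$ for all $\tau$ near $\sigma$, also when $d=0$.

\begin{lem}[Persistence Lemma]\label{persist}
Assume that $(E,K)$ is almost separable, and let $(J_\tau)_{\tau\in T}$ be a semicontinuous family of ideals of $S$. There is a dense open set $U\subset T$ such that, for every $\sigma\in U$, the set $V(J_\sigma)$ is a finite union of persistent manifolds.
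\end{lem}

\begin{proof}
It suffices to find a nonempty open $U$, since we can then do the same inside each open subset of $T$. By Lemma \ref{flat} we may assume that $\widetilde J_\tau$ is a constant ideal $\mathfrak a$. We use Noetherian induction on $\mathfrak a$, for all $T$ and all families at once. If $\mathfrak a$ is the unit ideal, the zero sets are empty. So let $\mathfrak a$ be proper. The induction hypothesis will be used in the following form.

\smallskip
$(\ast)$ {\em Let $(J^*_\tau)$ be semicontinuous, with $J^*_\tau\supset J_\tau$ for all $\tau$ and $J^*_\sigma\neq J_\sigma$ for some $\sigma$. Then the conclusion holds for $(J^*_\tau)$ on a nonempty open set.}
\smallskip

Indeed, the reduction of $J^*_\tau$ strictly contains $\mathfrak a$ at $\sigma$, hence near $\sigma$, and it is constant on a smaller nonempty open set. Note that a manifold which is persistent for $(J^*_\tau)$ is persistent for $(J_\tau)$.

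{\em Step 1.} Shrink $T$ so that $(J_\tau\cap S')$ is semicontinuous, and put
$$J^\sharp_\tau:=J_\tau+\sum_{h\in J_\tau\cap S'}\mfr(h).$$
By Lemma \ref{root} this family is semicontinuous and $V(J^\sharp_\tau)=V(J_\tau)$. If $J^\sharp_\sigma\neq J_\sigma$ for some $\sigma$, we are done by $(\ast)$. Otherwise every $J_\tau$ is separable by Lemma \ref{root}(iii), and we assume this from now on.

{\em Step 2.} Let $r$ be the largest height of a minimal prime divisor of any $J_\tau$. Let $J^*_\tau$ be generated by $J_\tau$ and all $r\times r$ Jacobian minors of $r$-tuples from $J_\tau$, the empty minor being $1$. This family is semicontinuous. By Lemma \ref{jacobian}(i) it differs from $(J_\tau)$ somewhere. Let $U$ be the open set given by $(\ast)$, and let $\sigma\in U$. It remains to show that
$$Y:=V(J_\sigma)\setminus V(J^*_\sigma)$$
is a persistent manifold of dimension $N-r$.

Let $b\in Y$, with maximal ideal $\mfm$. Choose $f_1,\dots,f_r\in J_\sigma$ whose differentials at $b$ are independent. They generate a prime of height $r$ in the regular ring $S_\mfm$. On the other hand $J_\sigma S_\mfm$ is contained in a prime of height at most $r$. Hence the $f_i$ generate $J_\sigma S_\mfm$, and there is an $s\in S$ with
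$$s(b)\neq0,\qquad sJ_\sigma\subset(f_1,\dots,f_r).$$
Thus $Y$ is a manifold of dimension $N-r$ near $b$.

Take $q_j$ and $q_{j,\tau}$ for the family $(J_\tau)$ as in Lemma \ref{flat}(ii). Write $sq_j=\sum_ih_{ji}f_i$, and choose extensions $f_{i,\tau}\in J_\tau$. The elements $sq_{j,\tau}-\sum_ih_{ji}f_{i,\tau}$ lie in $J_\tau$ and tend to $0$. Therefore
\begin{equation}\label{relation}
sq_{j,\tau}-\sum_ih_{ji}f_{i,\tau}=\sum_lc_{jl,\tau}\,q_{l,\tau},\qquad\text{with }c_{jl,\tau}\to0\text{ as }\tau\to\sigma.
\end{equation}
Let $\Omega$ be a neighborhood of $b$, so small that $|s|=|s(b)|$ on it. Let $\tau$ be so close to $\sigma$ that all $\|c_{jl,\tau}\|<|s(b)|$. At a common zero in $\Omega$ of the $f_{i,\tau}$, apply \eqref{relation} to a $j$ for which $|q_{j,\tau}|$ is largest at that point. It shows that all the $q_{j,\tau}$ vanish there. They generate $J_\tau$, so
$$V(J_\tau)\cap\Omega=V(f_{1,\tau},\dots,f_{r,\tau})\cap\Omega.$$
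Lemma \ref{hensel} now provides the projection and the ball.
\end{proof}

\section{Applications of the Persistence Lemma}

We can now prove the main theorems. For a subset $X$ of a product we write $X(\tau)$ for its fiber over a point $\tau$ of the first factor. Following \cite{Ce1}, for $d\geq0$ we put
$$X^{(d)}:=\{\tau:\wdim X(\tau)\geq d\}.$$
To a basic set $Z=V(F_1,\dots,F_l)\setminus V(g)$ in a product of polydiscs $P_1\times P_2$ we attach the ideals
\begin{equation}\label{family}
J_\tau=(F_1(\tau,\cdot),\dots,F_l(\tau,\cdot)),\qquad\tau\in P_1.
\end{equation}
Since $\|F_i(\tau,\cdot)-F_i(\sigma,\cdot)\|\leq\|F_i\|\,|\tau-\sigma|$, they form a semicontinuous family on every subset of $P_1$.

\begin{thm}\label{boundary}
Assume that $(E,K)$ is admissible, and let $X$ be a subanalytic subset of a polydisc $P_1$. For every $T\subset P_1$, the boundary of $X\cap T$ in $T$ is nowhere dense in $T$. In particular
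$$\wdim X=\gdim X.$$
\end{thm}

\begin{proof}
By Remark \ref{admr} we may assume that $(E,K)$ is almost separable. The sets with nowhere dense boundary form a Boolean algebra, so we may assume that $X$ is the projection of a basic set $Z\subset P_1\times P_2$. Apply Lemma \ref{persist} to the family \eqref{family} on $T$, obtaining $U$.

Let $\sigma\in X\cap U$ and $b\in Z(\sigma)$. Choose a neighborhood $\Omega$ of $b$ such that $g(\tau,\cdot)$ has no zero in $\Omega$ for $\tau$ near $\sigma$. The point $b$ lies on a persistent manifold, so $Z(\tau)$ meets $\Omega$ for all $\tau\in T$ near $\sigma$. Thus $X\cap U$ is open in $T$. The boundary of $X\cap T$ lies in the union of $T\setminus U$ and the boundary of this open set, and both are nowhere dense.

Taking $T=P_1$, we see that a somewhere dense subanalytic set has an interior point. Applied to the projections of $X$, this gives the last assertion.
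\end{proof}

\begin{thm}\label{main}
Assume that $(E,K)$ is admissible. Let $B$ be a generalized ring of fractions over $S_{m,n}(E,K)$, let $I$ be an ideal of $B$, and put $X=\Dom B\cap V(I)$. If $I=\I(X)$, then
$$\wdim X=\gdim X=\kdim B/I.$$
Moreover $X$ is a finite disjoint union of $D$-semianalytic manifolds, and if $X\neq\emptyset$ the largest of their dimensions is this common value.
\end{thm}

\begin{proof}
We may assume $X\neq\emptyset$. Let $Z$ be the part over $X$ of the graph in Definition \ref{sets}. It is a basic set in some $P_{m',n'}$, and $B/I=S_{m',n'}(E,K)/\I(Z)$. The projection from the graph to $\Dom B$ is an analytic isomorphism. So the partition of $Z$ in Theorem \ref{strat} gives a partition of $X$ into $D$-semianalytic manifolds of the same dimensions. Hence
$$\kdim B/I\leq\gdim X\leq\gdim Z=\kdim B/I.$$
Theorem \ref{boundary} gives the remaining equality.
\end{proof}

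We turn to additivity, beginning with basic sets.

\begin{lem}\label{basicadd}
Assume that $(E,K)$ is almost separable. Let $Z\subset P_1\times P_2$ be basic, with $P_1\subset K^e$. If $Z^{(d)}$ is somewhere dense, then $\gdim Z\geq e+d$.
\end{lem}

\begin{proof}
Apply Lemma \ref{persist} to the family \eqref{family} on $P_1$, and choose $\sigma\in U\cap Z^{(d)}$. By Theorems \ref{boundary} and \ref{strat}, $Z(\sigma)$ contains a nonempty manifold $Y_0$ of dimension at least $d$. A manifold of dimension $<d$ is locally closed, and comparing tangent spaces shows that it contains no nonempty open subset of $Y_0$. So it meets $Y_0$ in a set which is nowhere dense in $Y_0$. Hence some point $b\in Y_0$ lies on a persistent manifold of dimension $d'\geq d$.

Choose $\Omega$ around $b$ as in the proof of Theorem \ref{boundary}. We get a projection $\pi$ and a ball $\Delta\subset K^{d'}$ with $\Delta\subset\pi(Z(\tau))$ for all $\tau$ near $\sigma$. Thus $\gdim Z\geq e+d'$.
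\end{proof}

The subanalytic case does not follow by the usual appeal to Sard's theorem. For example, on $\mathbb{F}_p((t))$ the map $(\xi_0,\dots,\xi_{p-1})\mapsto\sum t^i\xi_i^p$ is surjective and has zero differential.

\begin{thm}\label{additivity}
Assume that $(E,K)$ is admissible. Let $X\subset P_1\times P_2$ be subanalytic and suppose $X^{(d)}\neq\emptyset$. Then
$$\gdim X\geq\wdim X^{(d)}+d.$$
\end{thm}

\begin{proof}
We may again assume that $(E,K)$ is almost separable. Put $e=\wdim X^{(d)}$. Call a set $Y\subset K^e\times K^d$ {\em large} if $Y^{(d)}$ is somewhere dense in $K^e$. A finite union of nowhere dense sets is nowhere dense. So if a finite union is large, then one of its members is large (compare Lemma 6.5 of \cite{Ce1}). For the same reason, the projection of $X$ to suitable $e$ coordinates of $P_1$ and $d$ coordinates of $P_2$ is large. It is therefore enough to prove the following.

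\smallskip
{\em Let $Z=V(I)\setminus V(g)\subset P$ be a basic set in the variables $z=(v,y)$, where $v=(v_1,\dots,v_{e+d})$. If $v(Z)$ is large, then it has an interior point.}
\smallskip

The subsets of $Z$ whose image under $v$ is not large form a proper ideal of sets. Hence there is an ultrafilter $\U$ on $Z$ all of whose members have large image. Let $\mfp\subset S$ be the prime ideal of functions vanishing on some member of $\U$. It contains $I$ but not $g$. As $\mfp$ is finitely generated,
\begin{equation}\label{ultra}
V(\mfp)\setminus V(gs)\in\U\quad\text{for every }s\notin\mfp.
\end{equation}
In particular $\mfp=\I(V(\mfp))$, so $\mfp$ is separable by Lemma \ref{generic}.

\smallskip
{\em Case 1.} $[K:K^p]=\infty$.

Apply Lemma \ref{pbasis} to $\mfp$ and all the variables, listing $v$ first. If $A$ contains none of the indices $1,\dots,e+d$, then Lemma \ref{jacobian}(ii) and \eqref{ultra} show that $v(Z)$ has an interior point. Suppose instead that $j\in A$ with $j\leq e+d$. We derive a contradiction.

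On $Y=V(\mfp)\setminus V(gs)$ we have $sv_j=Q_j(v_1,\dots,v_{j-1})$, where $s$ and the coefficients of the polynomial $Q_j$ lie in $S'$. The set $v(Y)$ is large. By Theorem \ref{boundary} its projection to $K^e$ has an interior point, and so does one of its fibers. Use the first fact if $j\leq e$ and the second if $j>e$. We obtain $c\in K^{j-1}$ and a disc $\Delta$ such that $(v_1,\dots,v_j)$ takes on $Y$ every value in $\{c\}\times\Delta$. Put $Q=Q_j(c)\in S'$. Then $Q/s$ takes every value in $\Delta$ on $P\setminus V(s)$.

Fix $t_0\in\Delta$. Choose $u_0,\dots,u_N\in K$ linearly independent over $K^p$, with norms less than the radius of $\Delta$. The basic set
$$\Big\{(b,\xi)\in P\times(\Ko)^{N+1}:\ s(b)\neq0,\ \ Q(b)=s(b)\Big(t_0+\sum_lu_l\xi_l^p\Big)\Big\}$$
projects onto $(\Ko)^{N+1}$. By Theorem \ref{strat} it contains a manifold of dimension $>N$. This manifold has a nonzero tangent vector whose $b$-component is zero. So it contains an analytic arc $(b(t),\xi(t))$ with $b'(0)=0$ and $\xi'(0)\neq0$.

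Since $Q,s\in S'$, the function $Q(b(t))/s(b(t))$ is constant modulo $t^{2p}$. But the coefficient of $t^p$ in $\sum u_l\xi_l(t)^p$ is $\sum u_l\xi_l'(0)^p\neq0$. This is the contradiction.

\smallskip
{\em Case 2.} $[K:K^p]=q<\infty$.

Let $u_1,\dots,u_q$ be a basis of $K$ over $K^p$. As $K^p$ is complete, $\Phi(\xi)=\sum u_l\xi_l^p$ is a homeomorphism from $K^q$ onto $K$. Scale the basis so that $\Phi^{-1}(\Ko)\subset(\Ko)^q$. Applying $\Phi^{-1}$ to each coordinate, define tuples of functions on $Z$ by
$$\bv_0=v,\qquad\bv_{i+1}=\Phi^{-1}(\bv_i).$$
Let $R_i$ be the ring of separated power series in variables $\bv_0,\dots,\bv_i,y$, the new ones ranging over $\Ko$. The equations $\bv_l=\Phi(\bv_{l+1})$, $l<i$, identify $Z$ with a basic set in the polydisc of $R_i$. Let $\mfp_i\subset R_i$ be the prime defined by $\U$. As before, it satisfies \eqref{ultra} and is separable. We will show that, for a suitable $i$, the map $\bv_i$ is a submersion on a member of $\U$.

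Let $F$ be the union of the fraction fields of the rings $R_i/\mfp_i$. Taylor expansion in $y$, formed with the Hasse derivatives $\partial_y^{[\nu]}$, gives compatible ring homomorphisms
$$R_i\to F[[w]],\qquad f\mapsto\hat f=\sum_\nu\big(\partial_y^{[\nu]}f\bmod\mfp_i\big)\,w^\nu.$$
The images of the $\mfp_i$ generate an increasing chain of ideals $\mathfrak b_i\subset(w)$. Fix $i$ with $\mathfrak b_i=\mathfrak b_{i+1}$.

We claim that $\hat h\in\mathfrak b_i^2$ for every $h\in\mfp_i\cap(R_i)'_y$. Write $h$ as a combination of monomials in $\bv_0,\dots,\bv_i$ with exponents $<p$, with coefficients in $R_i'$. In these monomials replace each $\bv_l$ by $\Phi(\bv_{l+1})$. The result is an element $h^*\in R_{i+1}'$, and $h-h^*$ lies in the ideal generated by the entries of the $\bv_l-\Phi(\bv_{l+1})$. These entries lie in $\mfp_{i+1}$ and do not involve $y$, so their Taylor expansions are zero. Thus $h$ and $h^*$ have the same expansion, and
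$$h^*\in\mfp_{i+1}\cap R_{i+1}'\subset\mfp_{i+1}^{[p]}.$$
Hence $\hat h\in\mathfrak b_{i+1}^2=\mathfrak b_i^2$, as claimed.

Apply Lemma \ref{pbasis} to $\mfp_i$ and the variables $y$, obtaining $A$, $s$ and the $f_j$. Elements outside $\mfp_i$ become units in $F[[w]]$. So the claim gives $\mathfrak b_i=(\hat f_j:j\in A)+\mathfrak b_i^2$, and by Nakayama's lemma
\begin{equation}\label{formal}
\mathfrak b_i=(\hat f_j:j\in A).
\end{equation}
Let $\delta$ be the number of variables $y_j$ with $j\notin A$. Over the ring $C=(R_i/\mfp_i)[1/s]\subset F$, the equations $\hat f_j=0$ have a unique formal solution without constant term, expressing the $w_j$, $j\in A$, in the other $\delta$ variables. By \eqref{formal} this solution annihilates $\hat f$ for every $f\in\mfp_i$.

A point $b\in V(\mfp_i)\setminus V(s)$ defines a homomorphism $C\to K$. It takes $\hat f$ to the Taylor series of $f$ in $y$ at $b$. It takes the formal solution to the convergent solution of the equations $f_j=0$ near $b$, with $\bv_0,\dots,\bv_i$ held fixed. So all of $\mfp_i$ vanishes on that convergent solution. Since $\bv_i$ determines $\bv_0,\dots,\bv_{i-1}$, every nonempty fiber of $\bv_i$ on $V(\mfp_i)\setminus V(s)$ is a manifold of dimension $\delta$.

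By Lemma \ref{generic} there is a multiple $s_1\notin\mfp_i$ of $gs$ such that $Y=V(\mfp_i)\setminus V(s_1)$ is a manifold of dimension $\kdim R_i/\mfp_i$. We have $Y\in\U$, so $\I(Y)=\mfp_i$, and this dimension equals $\gdim Y$ by Theorem \ref{strat}. The set $v(Y)$ is large and $\Phi$ is a homeomorphism. Hence $\bv_i(Y)\subset K^{q^ie}\times K^{q^id}$ has somewhere dense fibers over a somewhere dense set of points $\tau\in K^{q^ie}$. For each such $\tau$, Lemma \ref{basicadd} applied to $Y(\tau)$ gives $\gdim Y(\tau)\geq q^id+\delta$. Applied to $Y$, the same lemma then gives
$$\dim Y\geq q^i(e+d)+\delta.$$

Because $d\Phi=0$, tangent vectors to $Y$ have zero components along $\bv_0,\dots,\bv_{i-1}$. A tangent vector in the kernel of $d\bv_i$ therefore has only $y$-components, and it is killed by the $df_j$. So this kernel has dimension at most $\delta$. It follows that $\bv_i:Y\to K^{q^i(e+d)}$ is a submersion. Its image is open and nonempty, and hence so is $v(Y)\subset v(Z)$.
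\end{proof}

\begin{rem}
i) If $K$ is discretely valued, Theorems \ref{boundary} and \ref{additivity} hold for every $E$, because we may enlarge $E$ to $\Ko$.

ii) Over an imperfect field the inequality in Theorem \ref{additivity} can be strict for every $d$ to which it applies. The curve $X=\{(\xi^p,\xi):\xi\in\Ko\}$ has dimension $1$, while $\wdim X^{(0)}=0$ and $X^{(1)}=\emptyset$.
\end{rem}

\section{Counterexamples}

In this section we show that some hypothesis on $(E,K)$ is needed. The examples rest on one observation. Let $t\in\Koo\setminus K^p$. Let $b=\sum b_i\rho^i$ and $d=\sum d_i\rho^i$ be any series in $\Ko[[\rho]]$ such that $E$ contains all the elements $b_i^p+td_i^p$. Then
$$g_{b,d}:=\sum_i(b_i^p+td_i^p)\rho^{pi}$$
belongs to $S_{0,1}(E,K)$. For $\rho\in\Koo$ and $y,w\in K$ we have
\begin{equation}\label{code}
y^p+tw^p=g_{b,d}(\rho)\quad\Longleftrightarrow\quad y=b(\rho)\text{ and }w=d(\rho).
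\end{equation}
So an equation over $E$ can define a function $d$ which is far from being a separated power series.

\begin{lem}\label{curve}
In this situation suppose that $d_0=0$ and that the residues of $d_1,d_2,\dots$ are algebraically independent over $\widetilde E$. Let
$$X=V\big(y^p+t\rho_2^p-g_{b,d}(\rho_1)\big)\subset P_{1,2}.$$
Then $\gdim X=1$ and $\kdim S_{1,2}(E,K)/\I(X)=2$.
\end{lem}

\begin{proof}
By \eqref{code}, $X=\{(b(\rho),\rho,d(\rho)):\rho\in\Koo\}$. For $0\neq\varepsilon\in\Koo$, the part with $|\rho|\leq|\varepsilon|$ is a projection of the graph of the strictly convergent map $x\mapsto(b(\varepsilon x),\varepsilon x,d(\varepsilon x))$. This graph has weak dimension $1$, by Theorem \ref{main} for the pair $(\mathbb{F}_p[[t]],K)$. Countably many such parts cover $X$, so $\gdim X=1$ by the Baire category theorem.

Weierstrass division by the equation of $X$ (Section 2.3 of \cite{LR1}) shows that $S_{1,2}(E,K)/\I(X)$ is finite over $S_{0,2}(E,K)$. It remains to show that no nonzero $H\in S_{0,2}(E,K)$ vanishes on $X$. Suppose that one does, with $\|H\|=1$. Then $H(\rho,d(\rho))=0$ as a power series, so the reductions satisfy $\widetilde H(\rho,\tilde d(\rho))=0$.

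Write $H=cH_0$ with $H_0\in E_a[[\rho_1,\rho_2]]$, where $a$ includes $\varpi$. Choose $l$ with $|ca_i|<1$ for all $i>l$. Each coefficient of $H$ is then at distance $<1$ from the field $k(c,a_0,\dots,a_l)$. So the coefficients of $\widetilde H$ lie in the residue field $F_0$ of this field, which has finite transcendence degree over $\widetilde E$. Some coefficient of $\tilde d$ is therefore transcendental over $F_0$.

Let $F$ be an algebraic closure of $\widetilde K$. The series $\tilde d$ has infinitely many conjugates $\phi$ under $\operatorname{Aut}(F/F_0)$, and each $\rho_2-\phi(\rho_1)$ divides $\widetilde H$. These are pairwise non-associate primes of the factorial ring $F[[\rho_1,\rho_2]]$. This contradicts $\widetilde H\neq0$.
\end{proof}

Say that the {\em dimension theorem holds for $(E,K)$} if the equalities of Theorem \ref{main} hold for all $m$, $n$, $B$ and $I$ as in that theorem.

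\begin{thm}\label{sharp}
i) Fix $K$. The dimension theorem holds for all $E\subset\Ko$ if and only if $K$ is perfect or $\widetilde K$ has finite transcendence degree over $\mathbb{F}_p$.

ii) Fix $E$. The dimension theorem holds for all complete fields $K$ with $E\subset\Ko$ if and only if $[\widetilde E:\widetilde E^p]<\infty$.
\end{thm}

\begin{proof}
A field of finite transcendence degree over $\mathbb{F}_p$ has a finite $p$-basis. So both conditions are sufficient by Theorem \ref{main}.

Suppose that the condition in (i) fails. Choose $t\in\Koo\setminus K^p$. Put $b_0=d_0=0$, and choose $b_i,d_i\in\Ko$ for $i\geq1$ so that all their residues are algebraically independent over $\mathbb{F}_p$. The elements $b_i^p+td_i^p$, $i\geq1$, have algebraically independent residues $\tilde b_i^{\,p}$. So they generate a field $k\subset\Ko$, and Lemma \ref{curve} applies to $E=k[[t]]$.

Suppose that the condition in (ii) fails, and choose $c_1,c_2,\dots\in E$ with $p$-independent residues. Start with the fraction field of $E$, or with $E((t))$ if $E$ is a field, and let $t$ be a uniformizer. Adjoin indeterminates $d_1,d_2,\dots$ with the Gauss norm. Then adjoin the elements $b_i=(c_i-td_i^p)^{1/p}$ one at a time. The residues $\tilde c_i$ are $p$-independent in $\widetilde E(\tilde d_1,\tilde d_2,\dots)$, so each of these steps has residue degree $p$ and leaves the value group unchanged. Let $K$ be the completion of the resulting field. Then $t$ is a uniformizer of $K$, so $t\notin K^p$, and Lemma \ref{curve} applies with $b_0=d_0=0$.
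\end{proof}

We do not claim that admissibility is necessary for each individual pair. Our last example shows that without it even the two topological dimensions can differ.

\begin{thm}\label{dense}
There is a pair $(E,K)$, where $[K:K^p]=p$ and $K$ has a countable dense subset, and a countable basic set $X$ with $\gdim X=0$ and $\wdim X\geq1$.
\end{thm}

\begin{proof}
Let $F$ be the algebraic closure of the field generated over $\mathbb{F}_p$ by indeterminates $b_i,b_i^*$, $i\geq0$. Fix a prime $\ell\neq p$ and let $K$ be the $t$-adic completion of $\bigcup_jF(t^{1/\ell^j})$. Then $t\notin K^p$ and $K=K^p(t)$. The value group is dense, so we can choose $r_j\in\Koo$ with $0<|r_0|<|r_1|<\cdots$ and $\prod_j|r_j|^{2j}\geq1/2$.

For every sequence $(\alpha_j)$ in $K$ with $|\alpha_j|\leq1/2$ there is an $f\in\Ko[[\rho]]$ with $f(r_j)=\alpha_j$ for all $j$. To see this, put $f_{-1}=0$ and
$$f_j=f_{j-1}+\beta_j\,\rho^j\prod_{i<j}(\rho-r_i),$$
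where $\beta_j$ is chosen so that $f_j(r_j)=\alpha_j$. Then $|\beta_j|\leq|r_j|^{-2j}\max(1/2,\|f_{j-1}\|)$. By induction $\|f_j\|\leq\frac12\prod_{i\leq j}|r_i|^{-2i}\leq1$. The $\rho$-adic limit $f$ of the $f_j$ is also their pointwise limit on $\Koo$, and it has the required values.

Use this to choose $d$ with $d(r_0)\neq0$ and $d(r_j)=0$ for $j\geq1$. Choose $d^*$ such that the values $d^*(r_j)$, $j\geq1$, are dense in a disc. Put $b=\sum b_i\rho^i$ and $b^*=\sum b_i^*\rho^i$. The elements $b_i^p+td_i^p$ and $(b_i^*)^p+t(d_i^*)^p$ have algebraically independent residues, so they generate a field $k\subset\Ko$. Let $E=k[[t]]$ and
$$X=\{(y_1,y_2,w,\rho)\in P_{3,1}:\ y_1^p=g_{b,d}(\rho),\ \ y_2^p+tw^p=g_{b^*,d^*}(\rho)\}.$$
By \eqref{code}, $X$ consists of the points $(b(\rho),b^*(\rho),d^*(\rho),\rho)$ with $d(\rho)=0$. The nonzero series $d$ has finitely many zeros in each closed disc of radius $<1$. So $X$ is countable and $\gdim X=0$. Its projection to the $w$-axis is somewhere dense.
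\end{proof}

Viewed as a family over the $w$-axis, this set has $\wdim X^{(0)}=1$. So the conclusion of Theorem \ref{additivity} fails for it as well.

\end{document}
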